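\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\begin{document}
\title{On the Optimal Bounded Input of Vector Gaussian Channels: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector Gaussian channel with identity channel matrix is considered under simultaneous peak and average power constraints. By a theorem of Rassouli and Clerckx, its capacity-achieving input is unique, is spherically symmetric, lies on finitely many concentric spheres, and is characterized by two conditions on the marginal entropy density. A short and self-contained proof of the whole theorem is given. Finiteness is obtained from Rolle's theorem and a bound on the derivatives of the Gaussian density, in place of analytic continuation, inversion of integral transforms or total positivity. The same argument counts the spheres. In particular, under a peak power constraint $u_p$ alone, there are at most $1+2eu_p$ of them in every dimension.
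\end{abstract}

\section{Introduction}
Smith \cite{Smith} proved that the scalar Gaussian channel with peak and average power constraints has a unique optimal input, and that this input takes finitely many values. His method is to derive optimality conditions from convex optimization theory, extend the marginal entropy density to the complex plane, and use the identity theorem to turn an infinite support into a global identity, which is then refuted. Shamai and Bar-David \cite{Shamai} carried the method over to the quadrature channel. Other noise laws and cost functions were treated in \cite{Tchamkerten} and \cite{Fahs}, and a survey is given in \cite{Survey}. Vector channels were studied through analytic functions of several variables in \cite{Chan} and, more recently, in \cite{Eisen}. Rassouli and Clerckx \cite{RC} proved the theorem considered here with a single complex variable, the magnitude of the input. Their proof evaluates a Bessel kernel, establishes holomorphy by Morera's theorem, shows that two integral transforms are one-to-one, and ends with a case analysis on the Lagrange multiplier.

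Two later arguments are closer to the present one. Dytso, Yagli, Poor and Shamai \cite{DYPS} bounded the size of the support by combining Karlin's oscillation theorem with Tijdeman's lemma on the zeros of holomorphic functions. They cover the vector channel with a peak constraint only, and the scalar channel with both constraints. The shortest argument we know is that of Barletta and Dytso \cite[Sec.~2.1]{BD}, for the scalar channel with a peak constraint only. They write the derivative of the marginal entropy density in terms of a conditional mean, which shows that it is not identically zero. The optimality conditions and the entire extension are quoted from Smith, and the zeros are then isolated by the identity theorem. We start from the same derivative formula, and show that the analytic part of the argument can be dropped. Three points are established.

\begin{itemize}
\item The theorem of \cite{RC} is proved in full, in every dimension and with both constraints, from textbook facts alone. The optimality conditions are derived rather than quoted. The derivation is the standard mixing argument (see \cite{Kemperman} and \cite[Ch.~5]{PW}), and needs neither weak derivatives nor a multiplier theorem in a space of measures.
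\item Finiteness is reduced to one lemma of real calculus: a line of positive slope meets the Gaussian smoothing of a bounded function only a limited number of times. The dimension disappears upon restriction to one coordinate axis. The average power constraint only changes the slope of the line, so no case analysis arises.
\item The proof yields an explicit bound on the number of spheres. Under a peak constraint alone, the bound is independent of the dimension and improves on \cite[Th.~2]{DYPS}.
\end{itemize}

The device behind the lemma, the remainder formula of polynomial interpolation, is classical. What we believe to be new is its use in place of the complex-analytic step in this problem.

Section~\ref{model} fixes the model and collects the standard facts that are needed. Section~\ref{main} states the theorem, and Section~\ref{concl} concludes. The lemma is proved in Appendix~\ref{zeros} and the theorem in Appendix~\ref{thmproof}.

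\section{System Model and Preliminaries}\label{model}
Let $n\geq1$. The channel is
\begin{equation*}
\mathbf Y=\mathbf X+\mathbf W,
\end{equation*}
where $\mathbf W\sim N(\mathbf 0,\mathbf I_n)$ has density $\phi$ and is independent of $\mathbf X$. Fix $u_p,u_a>0$.\footnote{If one of them is zero, the only feasible input is $\mathbf X=\mathbf 0$. Conditions (\ref{k1}) and (\ref{k2}) below then hold with $\lambda=0$ if $u_p=0$, and with $\lambda=\frac12$ otherwise.} An input is \emph{feasible} if $\|\mathbf X\|^2\leq u_p$ almost surely and $E\|\mathbf X\|^2\leq u_a$. The capacity, in nats, is
\begin{equation}\label{cap}
C(u_p,u_a)=\sup_{\mathbf X\text{ feasible}}h(\mathbf Y)-\frac n2\ln2\pi e.
\end{equation}
Since $E\|\mathbf Y\|^2\leq n+u_a$, and the white Gaussian law has the largest entropy for a given second moment \cite{CT},
\begin{equation}\label{gauss}
C(u_p,u_a)\leq\frac n2\ln\left(1+\frac{u_a}n\right)<\frac{u_a}2.
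\end{equation}

Put $A=\sqrt{u_p}$, and let $\mathcal P$ be the set of probability measures on the ball $B=\{\mathbf x:\|\mathbf x\|\leq A\}$. For an input law $\mu\in\mathcal P$, the power, output density, output entropy and marginal entropy density are, respectively,
\begin{align*}
m_\mu&=\int\|\mathbf x\|^2d\mu(\mathbf x),&
f_\mu(\mathbf y)&=\int\phi(\mathbf y-\mathbf x)\,d\mu(\mathbf x),\\
h_\mu&=-\int f_\mu\ln f_\mu\,d\mathbf y,&
g_\mu(\mathbf x)&=-E\ln f_\mu(\mathbf x+\mathbf W).
\end{align*}
Bounding $\phi(\mathbf y-\mathbf x)$ over $\mathbf x\in B$ gives, for all $\mu\in\mathcal P$,
\begin{equation}\label{dom}
\begin{gathered}
f_\mu(\mathbf y)\leq\phi(\mathbf y)e^{A\|\mathbf y\|},\\
0\leq-\ln f_\mu(\mathbf y)\leq\tfrac n2\ln2\pi+\tfrac12(\|\mathbf y\|+A)^2.
\end{gathered}
\end{equation}
Thus $h_\mu$ is finite, and $g_\mu$ is finite and continuous.

Every sequence in $\mathcal P$ has a subsequence that converges weakly in $\mathcal P$ \cite{Billingsley}. If $\mu_j\to\mu$ weakly, then $f_{\mu_j}\to f_\mu$ pointwise. By (\ref{dom}) and dominated convergence,
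\begin{equation}\label{cont}
m_{\mu_j}\to m_\mu,\quad h_{\mu_j}\to h_\mu,\quad g_{\mu_j}(\mathbf x)\to g_\mu(\mathbf x).
\end{equation}

For $\mu,\nu\in\mathcal P$, Fubini's theorem shows that $\int g_\mu d\nu-h_\nu$ is the relative entropy $\int f_\nu\ln(f_\nu/f_\mu)\,d\mathbf y$. This is nonnegative, and is zero only if $f_\nu=f_\mu$ \cite{CT}. In that case $\nu$ and $\mu$ have the same characteristic function, because that of $\mathbf W$ never vanishes. Hence
\begin{equation}\label{gibbs}
h_\nu\leq\int g_\mu\,d\nu,\quad\text{with equality iff }\nu=\mu.
\end{equation}
For a mixture $\sigma=(1-\zeta)\mu+\zeta\nu$ with $0\leq\zeta\leq1$, we split $h_\sigma=\int g_\sigma d\sigma$ into two terms and apply (\ref{gibbs}) to each in turn:
\begin{equation}\label{mix}
h_\sigma\geq(1-\zeta)h_\mu+\zeta\int g_\sigma\,d\nu\geq(1-\zeta)h_\mu+\zeta h_\nu.
\end{equation}

The rest of this section only translates into the notation of \cite{RC}. A law $\mu$ is \emph{spherically symmetric} if it is invariant under all orthogonal maps. By applying an independent, uniformly distributed orthogonal map, one sees that such a $\mu$ is the law of $P\mathbf U$, where $P\geq0$ and $\mathbf U$ is uniform on the unit sphere and independent of $P$. It is therefore determined by the distribution function $F_P$, whose set of points of increase is denoted by $\epsilon_P$. For $n\geq2$, the surface element of the sphere shows that $P$ and the spherical angles $\mathbf\Theta$ of $\mathbf U$ have the joint distribution function
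\begin{equation}\label{angles}
F_{P,\mathbf\Theta}(\rho,\boldsymbol\theta)=F_P(\rho)\frac{\theta_{n-1}}{2\pi}\prod_{i=1}^{n-2}\frac{\int_0^{\theta_i}\sin^{n-i-1}\tau\,d\tau}{\int_0^{\pi}\sin^{n-i-1}\tau\,d\tau}.
\end{equation}
For such an input, $f_\mu$ and $g_\mu$ are radial. The density of $V=\|\mathbf Y\|^n/n$ satisfies $f_V(\|\mathbf y\|^n/n)=\omega_nf_\mu(\mathbf y)$, where $\omega_n$ is the area of the unit sphere. The conditions in \cite{RC} are written in terms of the entropy $h(V;F_P)$ of $V$ and its marginal density $\tilde h_V(\rho;F_P)=-E[\ln f_V(V)\mid P=\rho]$. With $\mathbf e_1$ the first coordinate vector, these are
\begin{equation}\label{dict}
\begin{aligned}
h(V;F_P)&=h_\mu-\ln\omega_n,\\
\tilde h_V(\rho;F_P)&=g_\mu(\rho\mathbf e_1)-\ln\omega_n.
\end{aligned}
\end{equation}

\section{Main Results}\label{main}
The following is the theorem of \cite{RC}, with the bound (\ref{count}) added.

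\textbf{Theorem.} Exactly one input law attains the supremum in (\ref{cap}). It is spherically symmetric, and so has the form (\ref{angles}) when $n\geq2$. The distribution $F_P^*$ of its magnitude is the only feasible maximizer of $h(V;F_P)$, and has finitely many points of increase. More precisely,
\begin{equation}\label{count}
|\epsilon_{P^*}|\leq1+\frac{2e\,u_p}{\beta_0^2},
\end{equation}
where $\beta_0=1$ if $u_a\geq u_p$, and $\beta_0=1-\frac n{u_a}\ln(1+\frac{u_a}n)>0$ otherwise. A feasible $F_P$ equals $F_P^*$ if and only if, for some $\lambda\geq0$,
\begin{align}
\tilde h_V(\rho;F_P)&\leq h(V;F_P)+\lambda(\rho^2-u_a),\ \ \rho\in[0,\sqrt{u_p}],\label{k1}\\
\tilde h_V(\rho;F_P)&=h(V;F_P)+\lambda(\rho^2-u_a),\ \ \rho\in\epsilon_P.\label{k2}
\end{align}
If $u_a\geq u_p$, then $F_P^*$ satisfies these conditions with $\lambda=0$.

\begin{proof}
The multiplier $\lambda$ is the slope of the capacity as a function of $u_a$, and (\ref{gauss}) forces $\lambda<\frac12$. The difference of the two sides of (\ref{k1}) has as its derivative the line $(1-2\lambda)\rho$ minus the Gaussian smoothing of a bounded function. This derivative vanishes between any two points of increase, and Lemma~1 in Appendix~\ref{zeros} limits how often that can happen. All details are in Appendix~\ref{thmproof}.
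\end{proof}

\textbf{Remark 1}. When $u_a>u_p$, no multiplier other than zero is possible.
\begin{proof}
Integrating (\ref{k2}) against $F_P$ gives $\lambda(E[P^2]-u_a)=0$, while $E[P^2]\leq u_p<u_a$.
\end{proof}

\textbf{Remark 2}. For $u_a\geq u_p$, the bound (\ref{count}) is $1+2eu_p$ in every dimension, with $2e\approx5.44$. The bound in \cite[Th.~2]{DYPS} has leading term approximately $19.9\,u_p$, and further terms that grow with $n$. No sharpness is claimed for (\ref{count}). For $n=1$ and a peak constraint alone, a much longer analysis gives the exact order $u_p^{2/3}$; see \cite{Li} and the works cited there.

\section{Conclusion}\label{concl}
The structure of the optimal input of the vector Gaussian channel under peak and average power constraints has been derived by real-variable arguments. Existence, uniqueness, symmetry and the optimality conditions follow from compactness and the nonnegativity of relative entropy. The number of spheres is finite, and explicitly bounded, because the conditional mean of a bounded input is bounded and the $j$th derivative of the Gaussian density has $L^1$ norm at most $\sqrt{j!}$.

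\appendices
\section{A Bound on the Number of Zeros}\label{zeros}
Let $\varphi$ be the standard normal density on $\mathbb R$.

\textbf{Lemma 1}. Let $A,\beta>0$, let $b:\mathbb R\to[-A,A]$ be measurable, and put
\begin{equation*}
G(t)=\beta t-\int_{\mathbb R}b(w)\varphi(w-t)\,dw.
\end{equation*}
If $G$ vanishes at $\pm t_1,\ldots,\pm t_k$, where $k\geq1$ and $0<t_1<\cdots<t_k$, then $k\leq2eA^2/\beta^2$.

\begin{proof}
The ratio $q_j=\varphi^{(j)}/\varphi$ is a polynomial of degree $j$ with leading coefficient $(-1)^j$. Integrating by parts $j$ times gives $\int q_j^2\varphi=\int q_j\varphi^{(j)}=j!$. Differentiation under the integral sign and the Cauchy--Schwarz inequality therefore yield
\begin{equation}\label{deriv}
|G^{(j)}(t)|\leq A\int|q_j|\varphi\leq A\sqrt{j!},\qquad j\geq2,\ t\in\mathbb R.
\end{equation}

Let $T=2A/\beta$. Since $|G(t)-\beta t|\leq A$, we have $G(T)\geq A$ and $t_k<T$. The polynomial $p(t)=\prod_{i=1}^k(t^2-t_i^2)$ thus satisfies $0<p(T)\leq T^{2k}$. The function $G-\frac{G(T)}{p(T)}\,p$ vanishes at the $2k+1$ points $\pm t_i$ and $T$. By Rolle's theorem, its derivative of order $2k$ vanishes at some $\xi$. Hence, by (\ref{deriv}),
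\begin{equation*}
\frac{(2k)!\,A}{T^{2k}}\leq\frac{(2k)!\,G(T)}{p(T)}=G^{(2k)}(\xi)\leq A\sqrt{(2k)!}.
\end{equation*}
So $T^{2k}\geq\sqrt{(2k)!}\geq(2k/e)^k$, that is, $k\leq eT^2/2$.
\end{proof}

\section{Proof of the Theorem}\label{thmproof}
\emph{1) Existence and the multiplier.} For $u\geq0$, let
\begin{equation*}
H(u)=\max\{h_\nu:\nu\in\mathcal P,\ m_\nu\leq u\}.
\end{equation*}
The point mass $\delta_{\mathbf 0}$ is admissible, and the maximum is attained by compactness and (\ref{cont}). The function $H$ is nondecreasing, is constant on $[u_p,\infty)$, and is concave by (\ref{mix}).

Let $\mu$ attain $H(u_a)$, and let $\lambda\geq0$ be the right derivative of $H$ at $u_a$. Then $\lambda=0$ if $u_a\geq u_p$. A concave function lies below its tangent lines, so
\begin{equation}\label{tangent}
h_\nu\leq H(m_\nu)\leq h_\mu+\lambda(m_\nu-u_a),\qquad\nu\in\mathcal P.
\end{equation}
Taking $\nu=\mu$ and using $m_\mu\leq u_a$ gives
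\begin{equation}\label{slack}
\lambda(m_\mu-u_a)=0.
\end{equation}
Taking $\nu=\delta_{\mathbf 0}$ gives $\lambda u_a\leq C(u_p,u_a)$. By (\ref{gauss}),\footnote{The scalar form $\ln(1+u_a)/(2u_a)$ of this bound on $\lambda$ appears in \cite[Th.~3]{DYPS}.}
\begin{equation}\label{slope}
1-2\lambda\geq\beta_0>0.
\end{equation}

\emph{2) Necessity.} Fix $\mathbf x\in B$, and let $\sigma=(1-\zeta)\mu+\zeta\delta_{\mathbf x}$ with $0<\zeta<1$. By (\ref{mix}), (\ref{tangent}) and (\ref{slack}),
\begin{equation*}
(1-\zeta)h_\mu+\zeta g_\sigma(\mathbf x)\leq h_\sigma\leq h_\mu+\zeta\lambda(\|\mathbf x\|^2-u_a).
\end{equation*}
Subtract $(1-\zeta)h_\mu$, divide by $\zeta$, and let $\zeta\to0$ using (\ref{cont}). This gives
\begin{equation}\label{kkt}
g_\mu(\mathbf x)\leq h_\mu+\lambda(\|\mathbf x\|^2-u_a),\qquad\mathbf x\in B.
\end{equation}

\emph{3) Sufficiency, uniqueness and symmetry.} Suppose that a feasible $\mu'$ satisfies (\ref{kkt}) with some multiplier $\lambda'\geq0$. For every feasible $\nu\neq\mu'$, (\ref{gibbs}) gives
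\begin{equation*}
h_\nu<\int g_{\mu'}\,d\nu\leq h_{\mu'}+\lambda'(m_\nu-u_a)\leq h_{\mu'}.
\end{equation*}
Thus $\mu'$ is the only optimal input. This applies to $\mu$, so the optimum is unique. Orthogonal maps preserve feasibility and the output entropy, so $\mu$ is spherically symmetric. By (\ref{dict}), its magnitude distribution $F_P^*$ is the only feasible maximizer of $h(V;F_P)$.

For spherically symmetric inputs, (\ref{dict}) shows that (\ref{kkt}) is the same as (\ref{k1}). Hence $F_P^*$ is the only feasible distribution that satisfies (\ref{k1}) for some $\lambda\geq0$. For $F_P^*$, the two sides of (\ref{k1}) are continuous in $\rho$, and by (\ref{slack}) they have the same integral against $F_P^*$. They therefore agree on $\epsilon_{P^*}$, which is (\ref{k2}).

\emph{4) Finiteness.} The function
\begin{equation*}
\Delta(t)=g_\mu(t\mathbf e_1)-h_\mu-\lambda(t^2-u_a),\qquad t\in\mathbb R,
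\end{equation*}
is even and vanishes on $\epsilon_{P^*}$. Differentiating $f_\mu$ gives the classical identity \cite{Esposito}
\begin{equation*}
-\frac{\partial\ln f_\mu(\mathbf y)}{\partial y_1}=y_1-\hat x(\mathbf y),\quad
\hat x(\mathbf y)=\frac{\int x_1\phi(\mathbf y-\mathbf x)\,d\mu(\mathbf x)}{f_\mu(\mathbf y)}.
\end{equation*}
As a weighted average of $x_1$ over $B$, the conditional mean $\hat x$ satisfies $|\hat x|\leq A$. This bound allows differentiation under the expectation that defines $g_\mu$. As in \cite[Sec.~2.1]{BD}, we obtain
\begin{align*}
\Delta'(t)&=(1-2\lambda)t-E[\hat x(t\mathbf e_1+\mathbf W)]\\
&=(1-2\lambda)t-\int_{\mathbb R}b(w)\varphi(w-t)\,dw,
\end{align*}
where $b(w)=E[\hat x(w,W_2,\ldots,W_n)]\in[-A,A]$.

Take any $k+1\geq2$ distinct points of $\epsilon_{P^*}$. By Rolle's theorem, $\Delta'$ has $k$ distinct positive zeros between them. Since $\Delta'$ is odd, their negatives are zeros too. Lemma~1 with $\beta=1-2\lambda$, together with (\ref{slope}), gives $k\leq2eu_p/\beta_0^2$. Hence $\epsilon_{P^*}$ is finite and (\ref{count}) holds.\hfill$\square$

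\end{document}
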